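# Cyclic versus mixed homology of arbitrary duchain complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krähmer and Madden compare the mixed homology of a duchain complex with its cyclic homology by two exact sequences. They assume a "skyscraper" condition and an invertibility condition which, for cyclic homology, means working over $\mathbb Q$. We prove a comparison theorem with neither hypothesis. It holds over every ring, with explicit torsion bounds that are optimal over $\mathbb Z$ in every degree. It involves correction terms, and we show that these are needed even under the original hypotheses. Over semisimple rings we lift the comparison to the chain level, and over fields we determine when the resulting isomorphism can be natural. For algebras in characteristic zero we give a complete functorial description of reduced mixed homology.

## 1. Introduction

### 1.1. Setting

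Let $k$ be a commutative ring and $R$ a $k$-algebra. A *duchain complex* [DK] is a graded $R$-module $\Omega=\bigoplus_{m\ge0}\Omega_m$ with operators $b$ of degree $-1$ and $d$ of degree $+1$ such that $b^2=d^2=0$. The operator $\xi=bd+db$ commutes with $b$ and $d$. We reserve the term *mixed complex* for the case $\xi=0$.

Fix polynomials $c_m\in k[t]$ for $m\ge0$, put $c_{-1}=1$, and let $\beta_m=c_m(0)$. On $\Omega_m$ define
$$B=c_m(\xi)d,\qquad \upsilon=bB+Bb=c_m(\xi)\,bd+c_{m-1}(\xi)\,db .$$
Then $Bd=dB=0$, and $\upsilon$ commutes with $b$, $d$ and $B$. Put
$$\hat\Omega=\Omega/\xi\Omega,\qquad \bar\Omega=\Omega/\upsilon\Omega,\qquad \tilde\Omega=\Omega/(\xi\Omega+\upsilon\Omega).$$

For a graded module $M$ let $T_nM=\bigoplus_{i\ge0}M_{n-2i}$. Define $\partial_B\colon T_n\Omega\to T_{n-1}\Omega$ by
$$(\partial_Bx)_m=bx_{m+1}+Bx_{m-1},$$
and define $\partial_d$ likewise. The groups to be compared are
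$$H^d_n(\Omega)=H_n(T\hat\Omega,\partial_d),\qquad H^B_n(\Omega)=H_n(T\bar\Omega,\partial_B).$$
The first is the *mixed homology* of $\Omega$. It is the case $c_m=1$ of the second. Note that $H^B(\hat\Omega)=H^B(\tilde\Omega)$.

For *Connes' polynomials* $c_m=\sum_{i=0}^m(1-t)^i$ we have $\beta_m=m+1$. In this case $H^B$ is the *cyclic homology* of $\Omega$, and $\Omega$ is called a *cyclic complex* if $\upsilon=0$.

### 1.2. Previous results

Building on the harmonic decomposition of Cuntz and Quillen [CQ], Krähmer and Madden state the following [KM, Theorem 1]. Suppose that all $\beta_m$ are units and that $(\upsilon\Omega,b)$ is acyclic (the *skyscraper* condition). Let $\pi_n\colon H_n^B(\hat\Omega)\to H_n(T(\hat\Omega/b\hat\Omega),B)$ be the canonical map. Then there are exact sequences
$$0\to\ker\pi_n\to H_n^d(\Omega)\to H_n^B(\hat\Omega)/\ker\pi_n\to0,\tag{KM1}$$
$$0\to H_n^B(\Omega)\to H_n^B(\hat\Omega)\to H_{n-1}^B(\xi\Omega)\to0.\tag{KM2}$$
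For cyclic complexes of $\mathbb Q$-vector spaces they deduce a noncanonical isomorphism [KM, Corollary 1]
$$H_n^d(\Omega)\cong H_n^B(\Omega)\oplus T_{n-1}(\ker\xi\cap\xi\Omega).$$

The sequences (KM1) and (KM2) are valid when $\upsilon=0$. Under the skyscraper condition alone both can fail, as we show in Section 7.

In related work, Ginzburg and Schedler [GS] compute cyclic homology over $\mathbb Q$ using $d$, with $b$ replaced by another operator. Ponge [P] constructs deformation retracts for paracyclic modules, in particular when $\Omega=\ker\upsilon\oplus\upsilon\Omega$. Getzler [G] studies the Karoubi operator $1-\xi$ on unnormalised complexes. To my knowledge, the comparison of $H^d$ with $H^B$ has not been taken beyond [KM].

### 1.3. New results

Put
$$F^1=b\Omega+d\Omega,\qquad F^2=bd\Omega+db\Omega,\qquad F^3=bdb\Omega+dbd\Omega=\xi F^1 .$$
Thus $F^3\subset\xi\Omega\subset F^2$ and $\upsilon\Omega\subset F^2$. The correction terms are the graded modules
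$$U=\frac{\xi\Omega+\upsilon\Omega}{\xi\Omega},\qquad V=\frac{\xi\Omega+\upsilon\Omega}{F^3+\upsilon\Omega}.$$
Let $\rho_n\colon H_n^B(\hat\Omega)\to T_n(\Omega/F^1)$ be reduction of cycles modulo $F^1$. Define an element and an ideal of $k$ by
$$p_n=\beta_{n-1}\beta_{n-3}\cdots,\qquad \mathfrak l_n=\{f(0): f\in k[t]\text{ is divisible by each of }c_{n-1},c_{n-3},\dots\}.$$
Only nonnegative indices occur here, so $p_0=p_{-1}=1$. Clearly $p_n\in\mathfrak l_n$.

For $a\in k$, two modules are *$a$-isomorphic* if there are maps in both directions whose two composites are multiplication by $a$.

**Theorem A.** *Let $\Omega$ be any duchain complex, $(c_m)$ any sequence of polynomials, and $n\ge0$.*

1. *There are functorial modules $K_n$ and $P_n$, a natural surjection $\theta\colon K_n\to T_{n-1}U$, and a natural exact sequence*
$$0\to\ker\theta\to H_n^d(\Omega)\to P_n\to0 .$$
*The module $K_n$ is naturally $p_n$-isomorphic to $\ker\rho_n$, and $P_n$ is naturally $p_{n-1}$-isomorphic to $H_n^B(\hat\Omega)/\ker\rho_n$.*

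2. *The map $q$ induced by $\Omega\to\hat\Omega$ is part of a natural complex*
$$0\to H_n^B(\Omega)\xrightarrow{\,q\,}H_n^B(\hat\Omega)\xrightarrow{\,\delta\,}T_{n-1}V\to0 .$$
*Its homology at the three positions is annihilated by $\mathfrak l_n$, $\mathfrak l_{n-1}$ and $\mathfrak l_{n-1}$ respectively.*

3. *For Connes' polynomials, $p_n=n!!=n(n-2)\cdots$, and $\mathfrak l_n$ contains the least common multiple $\ell_n$ of the positive integers $n,n-2,\dots$. The resulting five constants*
$$n!!,\quad (n-1)!!,\quad \ell_n,\quad \ell_{n-1},\quad \ell_{n-1}$$
*in (1) and (2) are optimal. Any integer that can replace one of them for all cyclic complexes of abelian groups is a multiple of it.*

**Corollary B.** *Suppose that $\beta_0\cdots\beta_{n-1}$ is a unit; for cyclic homology this means that $n!$ is invertible. Then for every duchain complex there are a natural surjection $\theta\colon\ker\pi_n\to T_{n-1}U$ and natural exact sequences*
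$$0\to\ker\theta\to H_n^d(\Omega)\to H_n^B(\hat\Omega)/\ker\pi_n\to0,\tag{1}$$
$$0\to H_n^B(\Omega)\to H_n^B(\hat\Omega)\to T_{n-1}V\to0.\tag{2}$$
*For $R=k$ the unit hypothesis is necessary for this conclusion. If all $\beta_m$ are units and $\upsilon\Omega=\upsilon^2\Omega$, then (1) and (2) are (KM1) and (KM2).*

A *quasi-isomorphism* of mixed complexes is a morphism inducing an isomorphism on $b$-homology. Equivalently, it induces an isomorphism on the homology of $T$. It then also induces isomorphisms on negative and periodic cyclic homology [L, §§2.5, 5.1]. For a graded module $W$, let $W[1]$ be the mixed complex with $W[1]_m=W_{m-1}$ and zero differentials.

**Theorem C.** *Suppose that all $\beta_m$ are units.*

1. *If $R$ is semisimple, then for every $\Omega$ the mixed complexes*
$$(\hat\Omega,b,d)\oplus U[1]\qquad\text{and}\qquad(\bar\Omega,b,B)\oplus V[1]$$
*are connected by quasi-isomorphisms. In particular*
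$$H_n^d(\Omega)\oplus T_{n-1}U\;\cong\;H_n^B(\Omega)\oplus T_{n-1}V,\tag{3}$$
*compatibly with Connes' periodicity sequences. The analogous statements hold for negative and periodic cyclic homology.*

2. *Let $R=k$ be a field and fix $n$. An isomorphism (3) natural in $\Omega$ exists if and only if $\beta_m=\beta_{m-1}$ for all positive $m\in\{n-1,n-3,\dots\}$. For cyclic homology this means $n\le1$.*

The last theorem applies to the reduced noncommutative differential forms of a unital algebra $A$ over a field $k$ of characteristic zero. These are $\Omega_0=A/k$ and $\Omega_m=A\otimes(A/k)^{\otimes m}$ for $m>0$. In that case the complex $C$ below is Connes' reduced cyclic complex, and $H^B$ is the reduced cyclic homology of $A$. The periodicity map $S\colon H_n^B\to H_{n-2}^B$ deletes the top component of a cycle.

**Theorem D.** *Let $\mathbb Q\subset k$, and let $\Omega$ be a cyclic complex with $\ker d=d\Omega$. Put $C=\Omega/(d\Omega+bd\Omega)$, so that $H^B(\Omega)\cong H(C,b)$. There is a natural isomorphism*
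$$H_n^d(\Omega)\cong\bigl\{(\alpha;z_1,z_2,\dots):\ \alpha\in H_n^B(\Omega),\ z_i\in C_{n-2i}\text{ a cycle representing }S^i\alpha\bigr\}.$$
*Hence there is a single natural exact sequence*
$$0\to T_{n-2}(bC)\to H_n^d(\Omega)\to H_n^B(\Omega)\to0 .$$
*Already for $n=2$, and as functors on algebras, the middle term is not isomorphic to the direct sum of the outer terms.*

Two ideas come from [KM, Lemmas 6 and 7]: elements of $\xi\Omega$ should be boundaries, and one should rescale by products of the $\beta_m$. Our proof of Theorem A replaces the spectral decomposition, which is unavailable integrally, by the filtration $F^j$. It also uses different rescalings for cycles and for boundaries.

## 2. Passing to a quotient

In this section $\partial=\partial_B$. Put $Z_n^B=\ker(\partial|T_n\Omega)$ and $I_n^B=\partial T_{n+1}\Omega$. Define $Z_n^d$ and $I_n^d$ likewise.

**Lemma 1.**

(a) *We have $\partial^2T_{n+2}\Omega=T_n(\upsilon\Omega)$ and $H_n^B(\Omega)\cong Z_n^B/(Z_n^B\cap I_n^B)$.*

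(b) *The operator $\xi$ acts as zero on $H_n^B(\Omega)$.*

(c) *We have $T_n(bd\Omega)\subset I_n^B$. If $f$ is divisible by each of $c_{n-1},c_{n-3},\dots$, then*
$$f(\xi)\,T_nF^{j+1}\subset\partial\,T_{n+1}F^j\qquad(j=1,2).$$

*Proof.* (a) Direct computation gives $(\partial^2x)_m=\upsilon x_m$, which proves the first claim. Thus $x$ is a cycle modulo $\upsilon\Omega$ exactly when $\partial x=\partial^2y$ for some $y$, that is, when $x\in Z_n^B+I_n^B$. Since $T_n(\upsilon\Omega)\subset I_n^B$, we obtain $H_n^B(\Omega)=(Z_n^B+I_n^B)/I_n^B$.

(b) Let $d$ act componentwise as a map $T_n\Omega\to T_{n+1}\Omega$. Since $Bd=dB=0$, we have $\partial d+d\partial=\xi$.

(c) Let $y\in\Omega_m$ with $m\in\{n,n-2,\dots\}$. Regard $dy$ and $by$ as elements of $T_{n+1}\Omega$. Then
$$\partial(dy)=bdy,\qquad\partial(by)=c_{m-1}(\xi)\,dby .$$
Both claims follow, because $F^2=bd\Omega+db\Omega$ and $F^3=bdF^1+dbF^1$. ∎

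The quotient in (a) has the form of Vogan's Dirac cohomology; see [PS].

**Proposition 2.** *Let $L$ be a graded submodule with $\xi\Omega\subset L\subset F^2$, and put $W=(L+\upsilon\Omega)/(F^3+\upsilon\Omega)$. Then $L$ is stable under $b$ and $d$, and there is a natural complex*
$$0\to H_n^B(\Omega)\xrightarrow{\,q\,}H_n^B(\Omega/L)\xrightarrow{\,\delta\,}T_{n-1}W\to0,\qquad\delta[x]=[\partial x].$$
*The ideal $\mathfrak l_n$ kills $\ker q$, and $\mathfrak l_{n-1}$ kills $\ker\delta/\operatorname{im}q$. Every element of $\mathfrak l_{n-1}T_{n-1}W$ equals $\delta[x]$ for some $x\in T_nF^1$.*

*Proof.* We have $bL+dL\subset F^3\subset L$. Since $T_n(\upsilon\Omega)\subset I_n^B$,
$$H_n^B(\Omega/L)=\frac{\{x\in T_n\Omega:\partial x\in T_{n-1}(L+\upsilon\Omega)\}}{I_n^B+T_nL}.$$
Now $\partial I_n^B=T_{n-1}(\upsilon\Omega)$ and $\partial T_nL\subset T_{n-1}F^3$. So $\delta$ is well defined, and clearly $\delta q=0$.

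Let $f$ be divisible by each of $c_{n-1},c_{n-3},\dots$, and let $g$ be divisible by each of $c_{n-2},c_{n-4},\dots$.

*Left position.* A class in $\ker q$ has a representative $x\in T_nL\subset T_nF^2$. By Lemma 1(c), $f(\xi)x\in I_n^B$. By Lemma 1(b), $f(0)[x]=[f(\xi)x]=0$.

*Middle position.* Suppose $\delta[x]=0$. Write $\partial x=v+v'$ with $v\in T_{n-1}F^3$ and $v'\in T_{n-1}(\upsilon\Omega)$. By Lemma 1(c), $g(\xi)v=\partial w$ for some $w\in T_nF^2$. Hence $g(\xi)x-w$ defines a class in $H_n^B(\Omega)$.

Since $F^2=bd\Omega+\xi\Omega$, we have $w\in I_n^B+T_nL$. Also $g(\xi)x-g(0)x\in T_nL$. Therefore $q[g(\xi)x-w]=g(0)[x]$.

*Right position.* Let $v\in T_{n-1}L$. By Lemma 1(c), $g(\xi)v=\partial x$ for some $x\in T_nF^1$. This $x$ defines a class in $H_n^B(\Omega/L)$. Since $\xi L\subset F^3$, we get $\delta[x]=g(0)[v]$. ∎

Taking $L=\xi\Omega$ proves **Theorem A(2)**.

Next keep the given $\upsilon$, take $L=\xi\Omega+\upsilon\Omega$, and apply the proposition to the constant polynomials $1$. The annihilating ideals are then equal to $k$, and $W=U$. We obtain an exact sequence
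$$0\to H_n^d(\Omega)\to H_n^d(\tilde\Omega)\xrightarrow{\,\delta\,}T_{n-1}U\to0.\tag{4}$$
Moreover, $\delta$ is already surjective on the classes represented in $T_nF^1$.

## 3. Two rescalings

Let $M$ be a duchain complex with $\xi d=0$, so that $B=\beta_md$ on $M_m$. For $-1\le j\le n$ with $j\equiv n\pmod2$, write $p_n/p_j$ for the product $\beta_{n-1}\beta_{n-3}\cdots\beta_{j+1}$. No division is involved. Define four diagonal operators on $T_nM$:
$$(\varphi x)_m=p_{m-1}x_m,\quad(\psi x)_m=p_mx_m,\quad(\varphi'x)_m=\frac{p_{n-1}}{p_{m-1}}x_m,\quad(\psi'x)_m=\frac{p_n}{p_m}x_m .$$
On $T_nM$ we have $\varphi\varphi'=\varphi'\varphi=p_{n-1}$ and $\psi\psi'=\psi'\psi=p_n$. The recursion $p_{m+1}=\beta_mp_{m-1}$ gives
$$\partial_B\varphi=\psi\,\partial_d,\qquad\partial_d\varphi'=\psi'\partial_B.\tag{5}$$
Thus $\varphi,\varphi'$ map between $Z_n^d$ and $Z_n^B$, while $\psi,\psi'$ map between $I_n^d$ and $I_n^B$.

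**Proposition 3.** *Suppose that $\xi=\upsilon=0$ on $M$. For $*\in\{d,B\}$ let $K_n^*$ and $P_n^*$ be the kernel and the image of $H_n^*(M)\to T_n(M/F^1M)$. Then $\psi,\psi'$ induce a $p_n$-isomorphism between $K_n^d$ and $K_n^B$. The maps $\varphi,\varphi'$ induce a $p_{n-1}$-isomorphism between $P_n^d$ and $P_n^B$.*

*Proof.* The module $P_n^*$ is the image of $Z_n^*$ in $T_n(M/F^1M)$. So the second claim follows from (5).

For the first, note that $K_n^*=(Z_n^*\cap T_nF^1M)/I_n^*$. By (5), it remains to check that $\psi$ and $\psi'$ take cycles lying in $T_nF^1M$ to cycles.

On $M_m$ we have $0=\upsilon=(\beta_m-\beta_{m-1})bd$, and $F^2M=bdM$. Hence $\beta_m$ and $\beta_{m-1}$ act equally on $(F^2M)_m$. If $x\in T_nF^1M$, then $dx_{m-1}\in(F^2M)_m$, and therefore
$$(\partial_B\psi x)_m=p_{m+1}bx_{m+1}+\beta_mp_{m-1}dx_{m-1}=p_{m+1}(\partial_dx)_m,$$
$$(\partial_d\psi'x)_m=\frac{p_n}{p_{m+1}}\bigl(bx_{m+1}+\beta_mdx_{m-1}\bigr)=\frac{p_n}{p_{m+1}}(\partial_Bx)_m .$$
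This proves the first claim. ∎

**Proof of Theorem A(1).** Take $M=\tilde\Omega$, $K_n=K_n^d$ and $P_n=P_n^d$. Then $K_n^B=\ker\rho_n$ and $P_n^B=\operatorname{im}\rho_n$, so Proposition 3 gives the two comparisons.

Let $\theta$ be the restriction to $K_n$ of the map $\delta$ in (4). It is surjective by the remark after (4). Viewing $H_n^d(\Omega)$ as a submodule of $H_n^d(\tilde\Omega)$, we get
$$H_n^d(\Omega)+K_n=H_n^d(\tilde\Omega),\qquad H_n^d(\Omega)\cap K_n=\ker\theta .$$
So $H_n^d(\Omega)\to P_n$ is surjective with kernel $\ker\theta$. ∎

## 4. Optimality, and proof of Corollary B

All congruences between degrees are modulo $2$.

**Example 4.** Let $R=k$, let the $c_m$ be arbitrary, and let $j\ge1$. Choose $\varepsilon\in\{0,1\}$ with $\varepsilon\equiv j-1$. Put $\Omega_m=k/p_jk$ for $\varepsilon\le m\le j$, and $\Omega_m=0$ otherwise. For $m\equiv j-1$ in this range, let $d\colon\Omega_m\to\Omega_{m+1}$ be the identity. If also $m>\varepsilon$, let $b\colon\Omega_m\to\Omega_{m-1}$ be the identity. All other maps are zero.

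Then $F^2=0$, so $\xi=\upsilon=0$ and $U=0$. The map $\partial_B\colon T_{j+1}\Omega\to T_j\Omega$ is a square bidiagonal matrix. Its diagonal entries are $\beta_{j-1},\beta_{j-3},\dots$, and the adjacent entries are $1$. Row and column operations turn it into $\operatorname{diag}(1,\dots,1,\pm p_j)$. The two neighbouring differentials vanish. The same computation with all $\beta_m=1$ applies to $\partial_d$. Hence
$$H_j^d=H_{j+1}^d=0,\qquad H_j^B\cong H_{j+1}^B\cong k/p_jk .$$
Moreover $\rho_j=0$ and $\rho_{j+1}$ is injective, because $T_jF^1=T_j\Omega$ and $T_{j+1}F^1=0$.

**Proof of Theorem A(3).** Clearly $p_n=n!!$. In terms of cyclotomic polynomials,
$$c_{m-1}(t)=\prod_{r\mid m,\ r>1}\Phi_r(1-t).$$
Let $f$ be the product of the $\Phi_r(1-t)$ over all $r>1$ dividing one of the positive integers $n,n-2,\dots$. The value $\Phi_r(1)$ is $p$ if $r$ is a power of a prime $p$, and is $1$ otherwise. So $f(0)=\ell_n$, and $\ell_n\in\mathfrak l_n$.

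Now let $R=k=\mathbb Z$. In Example 4 with $j=n$ or $j=n-1$, we have $H_n^d=0$ and $U=0$. This forces $K_n=P_n=0$. Hence $n!!$ and $(n-1)!!$ are optimal.

For the other three constants it suffices to exhibit an element of order $m$ for each positive $m$ entering the relevant least common multiple. Fix $m\ge1$ and put $c=c_{m-1}$. For a $\mathbb Z[t]/(tc)$-module $N$, define $\Omega(N)$ by
$$\Omega_{m-1}=\Omega_m=N,\qquad d=\mathrm{id},\qquad b=t,$$
and zero in other degrees. Here $\xi=t$ and $\upsilon=tc=0$, so this is a cyclic complex, and $\hat\Omega=\Omega(N/tN)$. Its total complex, starting in degree $m-1$, is
$$N\xleftarrow{\,t\,}N\xleftarrow{\,c\,}N\xleftarrow{\,t\,}\cdots .$$

*Left position.* Let $m\le n$ and $m\equiv n$. Take $N=\mathbb Z[t]/(c,t^2)$. Then $H_n^B=\ker(t|N)$. The element $t$ has order $c(0)=m$ and lies in $\ker q$.

*Middle position.* Let $m\le n-1$ and $m\equiv n-1$. Take $N=(\mathbb Z/m)[t]/(tc)$. The leading coefficient of $c$ is $\pm1$, so $\ker(c|N)=tN$ and $H_n^B(\Omega)=0$. On the other hand, $H_n^B(\hat\Omega)=\mathbb Z/m$. Finally $T_{n-1}V=V_m=0$, since $F^3_m=tN=\xi\Omega_m$.

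*Right position.* Again let $m\le n-1$ and $m\equiv n-1$. Let $\Omega$ be the free abelian group on $e,s$ in degree $m$, on $be$ in degree $m-1$, and on $de$ in degree $m+1$. Set
$$bde=-ms,\qquad dbe=(m+1)s,\qquad bs=ds=0 .$$
Then $F^3=0$, $\xi e=s$ and $\upsilon=0$, so $V=\mathbb Zs$. The group $T_n\Omega$ is spanned by $de$ and $be$, and $\partial_B$ sends these to $-ms$ and $m(m+1)s$. Thus $\operatorname{coker}\delta=\mathbb Z/m$. ∎

**Proof of Corollary B.** We have $\beta_0\cdots\beta_{n-1}=p_np_{n-1}$. If this is a unit, then $\mathfrak l_n=\mathfrak l_{n-1}=k$, and the comparisons in Theorem A(1) are isomorphisms.

The target of $\pi_n$ is a submodule of $T_n(\hat\Omega/(b\hat\Omega+B\hat\Omega))$. This module equals $T_n(\Omega/F^1)$ because $p_n$ is a unit. So $\ker\pi_n=\ker\rho_n$, and Theorem A gives (1) and (2).

Suppose instead that $p_j$ is not a unit for some $j\in\{n,n-1\}$. Example 4 then has $H_n^d=0$, $U=0$ and $H_n^B(\hat\Omega)\ne0$. So no sequence (1) exists.

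Finally, let all $\beta_m$ be units. Then $q$ is injective in all degrees. The exact sequence of mixed complexes $0\to\xi\bar\Omega\to\bar\Omega\to\tilde\Omega\to0$ therefore gives
$$T_{n-1}V\cong\operatorname{coker}q\cong H_{n-1}^B(\xi\bar\Omega).$$
If $\upsilon\Omega=\upsilon^2\Omega$, then $\upsilon\Omega\subset\upsilon F^2\subset F^3\subset\xi\Omega$, so $U=0$. It also follows that $\upsilon\xi\Omega=\upsilon\Omega$. Hence $\xi\Omega/\upsilon\xi\Omega=\xi\bar\Omega$, and $H^B(\xi\Omega)=H^B(\xi\bar\Omega)$. ∎

## 5. Proof of Theorem C

**Part 1.** *Step 1: splitting off the correction terms.* Use the notation of Proposition 2. For $z\in\Omega_m$ we have
$$\upsilon z\equiv\beta_m\,bdz+\beta_{m-1}\,dbz\pmod{F^3}.\tag{6}$$
Since $\beta_{m-1}$ is a unit, $F^2=bd\Omega+F^3+\upsilon\Omega$. Hence
$$bd\colon\{y\in\Omega: bdy\in L+\upsilon\Omega\}\to W$$
is surjective. Choose a graded $R$-linear section $s$.

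The map $ds\colon W[1]\to\Omega/(L+\upsilon\Omega)$ is a morphism of mixed complexes, since $b$ and $B$ kill its image. On the homology of $T$ it induces a section of $\delta$, since $\partial_B(dsw)=bdsw$. The complex of Proposition 2 is exact in all degrees. So
$$\bar\Omega\oplus W[1]\to\Omega/(L+\upsilon\Omega)$$
is a quasi-isomorphism. The two choices made at the end of Section 2 yield quasi-isomorphisms
$$(\bar\Omega,b,B)\oplus V[1]\to(\tilde\Omega,b,B),\qquad(\hat\Omega,b,d)\oplus U[1]\to(\tilde\Omega,b,d).$$

*Step 2: removing an acyclic subcomplex.* Choose a graded submodule $G\subset\tilde\Omega$ that $bd$ maps isomorphically onto $bd\tilde\Omega$. Since $db=-bd$ on $\tilde\Omega$, the submodule
$$E=G+bG+dG+bdG$$
is stable under $b$ and $d$.

Suppose $g_0+bg_1+dg_2+bdg_3=0$ with $g_i\in G$. Applying $bd$ gives $g_0=0$. Applying $d$ and $b$ then gives $g_1=0$ and $g_2=0$ respectively, and so $g_3=0$. Thus the sum is direct, and $b$ maps $G\oplus dG$ isomorphically onto $bG\oplus bdG$.

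Hence $(E,b)$ is acyclic, and $\tilde\Omega\to M:=\tilde\Omega/E$ is a quasi-isomorphism for both structures. Moreover $F^2M=0$.

*Step 3: rescaling.* Choose a graded decomposition $M=G'\oplus F^1M$. Let $h$ be multiplication by $p_{m-1}$ on $G'_m$ and by $p_m$ on $(F^1M)_m$. Both $b$ and $d$ kill $F^1M$ and map $G'$ into it. On $G'_m$ we have
$$hb=p_{m-1}b=bh,\qquad hd=p_{m+1}d=Bh .$$
So $h\colon(M,b,d)\to(M,b,B)$ is an isomorphism. This proves part 1.

**Part 2.** Suppose the stated equalities hold. By (6), $\upsilon\equiv\beta_m\xi\pmod{F^3}$ on $\Omega_m$ for $m\in\{n-1,n-3,\dots\}$. This includes $m=0$, where $db=0$. So $T_{n-1}U=T_{n-1}V=0$, and by (2) and (4) we may replace $\Omega$ by $\tilde\Omega$.

The equalities also say that $p_mp_{m-1}^{-1}$ is the same for all $m\in\{n,n-2,\dots\}$. So $\psi$ is a nonzero scalar multiple of $\varphi$ on $T_n\tilde\Omega$. By (5), $\varphi$ maps $Z_n^d$ onto $Z_n^B$ and $I_n^d$ onto $I_n^B$. This gives a natural isomorphism.

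Conversely, suppose $\beta_m\ne\beta_{m-1}$ for some $1\le m\le n-1$ with $m\equiv n-1$. Let $D=k[\epsilon]/(\epsilon^2)$. Define a duchain complex of $D$-modules, concentrated in three degrees, by
$$\Omega_{m+1}=\Omega_{m-1}=D,\qquad\Omega_m=ke\oplus ke',\qquad\epsilon\,\Omega_m=0 .$$
Put $be=\epsilon$, $de=\epsilon$ and $be'=de'=0$. Put $br=r(0)e'$ for $r\in\Omega_{m+1}$, and $dr=-r(0)e'$ for $r\in\Omega_{m-1}$.

Then $F^2=0$, so $\xi=\upsilon=0$ and $U=V=0$. In $T_n\Omega=\Omega_{m+1}\oplus\Omega_{m-1}$ we find
$$Z_n^B=\{(r,r'):r(0)=\beta_{m-1}r'(0)\},\qquad\epsilon Z_n^B=k(\beta_{m-1}\epsilon,\epsilon),\qquad I_n^B=k(\beta_m\epsilon,\epsilon).$$
So the endomorphism $\epsilon$ of $\Omega$ acts nontrivially on $H_n^B$. The same formulas with both scalars equal to $1$ show that it acts as zero on $H_n^d$. Hence no natural isomorphism exists. ∎

## 6. Proof of Theorem D

*Harmonic decomposition.* We recall the argument of [CQ] and [KM]. On $\Omega_m$, the identities $\upsilon d=0$ and $\upsilon b=0$ read
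$$c_m(\xi)\xi d=0,\qquad c_{m-1}(\xi)\xi b=0 .$$
Since $\xi^2=b\xi d+d\xi b$, the polynomial $t^2c_mc_{m-1}$ annihilates $\xi$ on $\Omega_m$. The factors $t^2$ and $c_mc_{m-1}$ are coprime in $\mathbb Q[t]$. So there is a natural decomposition $\Omega=\ker\xi^2\oplus\xi^2\Omega$, with $\xi$ invertible on the second summand.

That summand contributes nothing to $H^d$ or $H^B$, by Lemma 1(b). It contributes nothing to $C$ either. We may therefore assume $\xi^2=0$.

Now the $c_m(\xi)$ are invertible, so $\xi b=\xi d=0$. On $\Omega_m$ we get $B=(m+1)d$ and $(m+1)bd+m\,db=0$. Equivalently, $bd=-m\xi$ and $db=(m+1)\xi$. In degree $0$ all three operators vanish. So in every degree
$$\xi w=0\iff bdw=0\iff dbw=0.\tag{7}$$
Also $C=\Omega/d\Omega=\Omega/B\Omega$. Since $B$ is exact, the rows of the $(b,B)$-bicomplex are resolutions of the $C_m$. Hence taking the top component gives $H_n^B(\Omega)\cong H_n(C,b)$.

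*The isomorphism.* Let $X_n$ be the module of tuples $(\alpha;z_1,z_2,\dots)$ in the theorem. Put
$$Y=\ker b\cap\ker d,\qquad N_n=b\Omega_{n+1}+T_nY\subset T_n\Omega .$$
The submodule $N_n$ lies in both $Z_n^d$ and $Z_n^B$, and $\varphi N_n=N_n$. By (5), $\varphi$ induces an isomorphism $Z_n^d/N_n\cong Z_n^B/N_n$. In view of Lemma 1(a), the following two claims give $H_n^d(\Omega)\cong X_n$.

*Claim 1: $Z_n^d\cap I_n^d=N_n$.*

Suppose $\partial_dw\in Z_n^d$. Then $\xi w_j=0$ for all components with $j\le n-1$. By (7), $bw_j$ and $dw_j$ lie in $Y$ for these $j$. The remaining contribution to $\partial_dw$ is $bw_{n+1}$. So $\partial_dw\in N_n$.

Conversely, $b\Omega_{n+1}\subset I_n^d$. We show $Y_m\subset I_n^d$ for $m\in\{n,n-2,\dots\}$ by induction on $m$; in negative degrees there is nothing to prove. Given $y\in Y_m$, write $y=dw$. Then $bdw=0$, so $bw\in Y_{m-2}$ by (7). Hence $y=\partial_dw-bw\in I_n^d$.

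*Claim 2: $Z_n^B/N_n\cong X_n$.*

Send $x\in Z_n^B$ to $([x];\bar x_{n-2},\bar x_{n-4},\dots)\in X_n$, where bars denote images in $C$. Adding $\partial_Bw$ to $x$ changes each $\bar x_m$ by $b\bar w_{m+1}$. These boundaries can be prescribed independently, so the map is surjective.

An element $x\in Z_n^B$ lies in the kernel exactly when $x_n\in b\Omega+d\Omega$ and $x_m\in d\Omega$ for $m<n$. Every element of $N_n$ satisfies these conditions. Conversely, if they hold, the cycle equations give $bx_m=-Bx_{m-2}=0$ for all $m$. So $x_m\in Y$ for $m<n$. Writing $x_n=bw+dw'$, we also get $dw'\in Y$. Thus the kernel is $N_n$, which proves Claim 2.

The projection $X_n\to H_n^B(\Omega)$ is surjective with kernel $T_{n-2}(bC)$. This gives the exact sequence.

*No natural direct sum decomposition.* Let $A$ be the algebra of upper triangular $2\times2$ matrices, and put $e=E_{11}$ and $a=E_{12}$. Conjugation by $1-a$ fixes $a$ and sends $e$ to $e+a$.

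Inner automorphisms act trivially on $HC_2(A)$ [L, §4.1], hence also on its quotient, the reduced group $H_2^B$. This automorphism also acts trivially on $T_0(bC)=[A,A]=ka$.

However, $b((1-2e)\otimes e\otimes e)=-de$. So $((1-2e)\otimes e\otimes e,\;e)$ lies in $Z_2^B$ and gives an element $(\alpha;e)\in X_2$. The automorphism sends it to $(\alpha;e+a)\neq(\alpha;e)$. Thus it acts nontrivially on $H_2^d$. ∎

## 7. The correction terms are needed for skyscrapers

Take $R=k=\mathbb Q$ and Connes' polynomials. Suppose that $(\Omega,b)$ is acyclic and $\upsilon$ is injective. On $\Omega_m$ we have
$$\upsilon^2=\bigl(c_m(\xi)^2bd+c_{m-1}(\xi)^2db\bigr)\xi,$$
so $\xi$ is injective too. Thus $\upsilon\Omega$ and $\xi\Omega$ are isomorphic to $\Omega$ as duchain complexes. The skyscraper condition therefore holds, the complexes $\hat\Omega$ and $\bar\Omega$ are $b$-acyclic, and
$$H^d(\Omega)=H^B(\Omega)=H^B(\xi\Omega)=0 .$$
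Each of (KM1) and (KM2) would then force $H^B(\hat\Omega)=0$.

**Example 5 (a free duchain complex).** Let $\Omega$ have basis $\{we\}$, where $e$ has degree $1$ and $w$ runs over all alternating words in $b$ and $d$, including the empty word. The operator $b$ maps the words not beginning with $b$ bijectively to those that do. So $\Omega$ is $b$-acyclic.

The modules $\Omega_0$ and $\Omega_2$ are free of rank one over $\mathbb Q[\xi]$. The module $\Omega_1$ is free of rank one over $\mathbb Q[X,Y]/(XY)$, where $X=bd$ and $Y=db$. In degrees $0,1,2$ the operator $\upsilon$ acts by the non-zero-divisors
$$\xi,\qquad(2-X)X+Y,\qquad(2-\xi)\xi .$$
So $\upsilon$ is injective.

Modulo $F^3$ we have $\xi e=(X+Y)e$ and $\upsilon e=(2X+Y)e$. Hence $\tilde\Omega=\Omega/F^2$, with basis $e,be,de$, and
$$H_2^B(\hat\Omega)=\langle de,be\rangle/\langle2de+be\rangle\cong\mathbb Q .$$
Both (KM1) and (KM2) fail for $n=2$. Here $U_1\cong V_1\cong\mathbb Q$, in agreement with Corollary B.

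**Example 6 (twisted cyclic homology).** Let $A=\mathbb Q1\oplus A_0$, where $A_0$ has a basis of orthogonal idempotents $e_i$, $i\in\mathbb Z$. Let $\sigma(e_i)=e_{i+1}$. As in [KM, Example 5], let $\Omega_m=A\otimes(A/\mathbb Q)^{\otimes m}$, with $d=1\otimes-$ and with $b$ the $\sigma$-twisted Hochschild boundary. Then $\upsilon=1-\sigma$, where $\sigma$ acts diagonally. We have a decomposition of duchain complexes $\Omega=\mathbb Q1\oplus\Omega'$ with $\Omega'_0=A_0$.

The automorphism $\sigma$ permutes a basis of $\Omega'$ with infinite orbits, so $\upsilon$ is injective on $\Omega'$. The commutative algebra $A\otimes A$ is spanned by idempotents, hence is von Neumann regular. So Hochschild homology with any coefficients vanishes in positive degrees. Since also $b(e_i\otimes e_i)=e_i$, the complex $\Omega'$ is $b$-acyclic. The discussion above therefore applies to $\Omega'$.

On $\Omega_1$ we have $\upsilon\equiv-db$ modulo $\xi\Omega$. So $de_0=db(e_0\otimes e_0)$ defines an element of $U_1$. Suppose $de_0=\xi w$. Then $\xi dw=0$, so $dw=0$, and $w=da$ for some $a\in A_0$. This gives $e_0=a-\sigma a$, which is impossible because the coefficients on the right sum to zero.

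Thus $U_1\ne0$, and Corollary B gives $H_2^B(\Omega'/\xi\Omega')\ne0$. Including the summand $\mathbb Q1$, we obtain
$$\dim H_2^d(\Omega)=\dim H_2^B(\Omega)=1,\qquad H_1^B(\xi\Omega)=0,\qquad\dim H_2^B(\hat\Omega)\ge2 .$$
So both sequences fail for this skyscraper as well.

Two steps of [KM] do not hold in this generality. The proof of its Lemma 1 passes from $b(\xi\Omega)\cap b(\upsilon\Omega)$ to $b(\xi\Omega\cap\upsilon\Omega)$. The proof of (KM2) uses a long exact sequence for $0\to\xi\Omega\to\Omega\to\hat\Omega\to0$, although taking cokernels of $\upsilon$ need not preserve exactness. Neither issue arises when $\upsilon=0$.
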